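\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{mathtools}
\usepackage{fullpage}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}

\newcommand{\FCP}{\ensuremath{\mathcal{F}\text{-}\mathrm{CP}}}
\newcommand{\discup}{\mathbin{\dot\cup}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof of the Reduction for\\ Generalized Colorful $k$-Center Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Colorful clustering models fairness by asking that enough clients be covered in each of $\gamma$ groups.
Anegg, Vargas Koch, and Zenklusen showed that colorful $k$-center problems with any down-closed constraint on the facilities reduce to a covering problem with a promise, at a loss of $O(2^\gamma)$ in the radius.
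Their proof builds nested partitions of the clients and analyzes them by a three-rule assignment procedure coupled with a charging scheme.

We give a short, self-contained proof of this reduction that needs none of these tools.
Each color is clustered on its own by the classical greedy algorithm.
To add a color to the earlier ones, we move every earlier cluster to the nearby facility that is heaviest in the new color, and an exchange argument of a few lines shows that no coverage is lost.
The resulting approximation factor is $8(2^\gamma-1)$.
\end{abstract}

\section{Introduction}

In clustering with outliers, a solution only has to serve a given number of clients, and it may therefore neglect an entire group of them.
The colorful setting, introduced in~\cite{BIPV19}, prevents this by giving each group, or color, its own covering requirement.
When any $k$ centers may be opened and the number of colors is constant, constant-factor approximations were found in~\cite{JSS21}, \cite{AAKZ21}, and~\cite{IV21}.

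Anegg, Vargas Koch, and Zenklusen~\cite{AVZ22} were the first to handle further constraints on the facilities, such as a linear matroid or a knapsack constraint.
Their main theorem is a reduction that applies to every down-closed constraint.
Their framework was later used for a priority version of the problem in~\cite{CS24}, but we are not aware of another proof of the theorem.
The purpose of this paper is to give a simpler one.

\subsection{Our contributions}

We first recall the two problems from~\cite{AVZ22} that the reduction connects.
For sets $U,V$ in a metric space, let $B_U(V,r)$ be the set of points of $U$ within distance $r$ of some point of $V$, and let $B_U(v,r)\coloneqq B_U(\{v\},r)$.
The weight of a set is the sum of the weights of its elements, and $[\gamma]\coloneqq\{1,\dots,\gamma\}$.

\begin{definition}[$\gamma$-Colorful $\mathcal{F}$-Supplier]
An instance consists of a finite metric space $(C\discup F,d)$ of clients $C$ and facilities $F$, a down-closed family $\mathcal{F}\subseteq 2^F$, and, for each color $\ell\in[\gamma]$, unary encoded weights $w_\ell\colon C\to\mathbb{Z}_{\geq 0}$ and a requirement $m_\ell\in\mathbb{Z}_{\geq 0}$.
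A \emph{solution of radius $r$} is a set $S\in\mathcal{F}$ with $w_\ell(B_C(S,r))\geq m_\ell$ for all $\ell\in[\gamma]$.
The goal is to find a solution of minimum radius.
\end{definition}

\begin{definition}[\textsc{$\mathcal{F}$-Cover-Promise} (\FCP)]
An instance consists of a finite universe $\mathcal{U}$, a family $\mathcal{H}\subseteq 2^{\mathcal{U}}$, a family $\mathcal{F}\subseteq 2^{\mathcal{H}}$, and, for each $\ell\in[\gamma]$, unary encoded nonnegative weights $\mu_\ell$ on $\mathcal{U}$ and a requirement $m_\ell$.
A \emph{solution} is a set $S\in\mathcal{F}$ with
\[
\mu_\ell\Big(\bigcup_{H\in S}H\Big)\geq m_\ell\qquad\forall\,\ell\in[\gamma]\enspace.
\]
We have to find a solution under the \emph{promise} that there are a set $S\in\mathcal{F}$ and representatives $u_H\in H$ for $H\in S$ such that $\mu_\ell(\{u_H\colon H\in S\})\geq m_\ell$ for all $\ell\in[\gamma]$.%
\footnote{Representatives may coincide. For down-closed $\mathcal{F}$ this makes no difference, as sets with a repeated representative can be dropped from $S$.}
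\end{definition}

As in~\cite{AVZ22}, two set systems are considered equal if they differ only by a renaming of the ground set.
We prove the following statement, which is~\cite[Theorem~3]{AVZ22} with an explicit constant.

\begin{theorem}\label{thm:main}
Let $\gamma\geq 1$, and consider a class of down-closed set systems such that \FCP{} can be solved efficiently for every $\mathcal{F}$ in the class.
Then $\gamma$-Colorful $\mathcal{F}$-Supplier admits an $8(2^\gamma-1)$-approximation algorithm for every $\mathcal{F}$ in the class.
\end{theorem}

The reduction is deterministic, keeps the number of colors, and takes polynomial time even if $\gamma$ is part of the input.
The applications to linear matroids and knapsack constraints in~\cite{AVZ22} therefore carry over unchanged.
Our factor is slightly below the factor $10(2^\gamma-1)+1$ proved there, but the exponential dependence on $\gamma$ remains.

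The simplification comes from separating two tasks.
The proof in~\cite{AVZ22} constructs so-called $(L,r)$-partitions of the clients by induction on $\gamma$.
Its induction step clusters the new color greedily and absorbs the parts built for the earlier colors in the same pass.
The analysis must then do three things at once: assign facilities to parts injectively, retain the parts chosen earlier, and charge the weight of the new color.
In our proof, the greedy algorithm only ever sees one color (Lemma~\ref{lem:one}).
Colors are combined afterwards, by a step that uses nothing about how they were clustered (Lemma~\ref{lem:merge}).
This merging step is our contribution.
It lets us treat the colors separately without giving up the base~$2$; by comparison, the decoupled analysis of Inamdar and Varadarajan~\cite{IV21} leads to $O(5^\gamma)$ for Colorful $k$-Center, as noted in~\cite{AVZ22}.

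The other ingredients come from earlier work.
The greedy algorithm is due to Charikar, Khuller, Mount, and Narasimhan~\cite{CKMN01}, and it was first used with constraints on the facilities in~\cite{CLLW16}.
Lemma~\ref{lem:one} is essentially the one-color case of~\cite{AVZ22}, and the case distinction in its proof also appears in~\cite{AVZ23}.
Moving client weights to greedy centers is an idea used in~\cite{IV21}.
The induction on colors and the outline of the final reduction follow~\cite{AVZ22}.
No result of these papers is assumed below.

\subsection{Organization of this paper}

Section~\ref{sec:reduction} introduces $(L,r)$-relocations and derives Theorem~\ref{thm:main} from their existence.
Section~\ref{sec:construction} constructs them.

\section{Reducing to \texorpdfstring{$\mathcal{F}$}{F}-CP through \texorpdfstring{$(L,r)$}{(L,r)}-relocations}\label{sec:reduction}

Fix a radius $r\geq 0$.
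A client at distance more than $r$ from all facilities belongs to no set $B_C(Z,r)$ with $Z\subseteq F$.
We delete such clients and assume from now on that \emph{every client has a facility within distance $r$}.

Our plan is to move the weight of each client to a nearby facility, possibly a different one for each color.
We want that the facilities of any set $Z$, after a short move of their own, sit on at least as much weight as they covered before.

\begin{definition}[$(L,r)$-relocation]\label{def:relocation}
Maps $\varphi_1,\dots,\varphi_\gamma\colon C\to F$ form an \emph{$(L,r)$-relocation} for the colors $w_1,\dots,w_\gamma$ if
\begin{enumerate}
\item\label{item:clients} $d(c,\varphi_\ell(c))\leq Lr$ for all $c\in C$ and $\ell\in[\gamma]$, and
\item\label{item:facilities} for every $Z\subseteq F$ there is a map $\pi\colon Z\to F$ with $d(f,\pi(f))\leq Lr$ for all $f\in Z$ and
\[
w_\ell\big(\varphi_\ell^{-1}(\pi(Z))\big)\geq w_\ell\big(B_C(Z,r)\big)\qquad\forall\,\ell\in[\gamma]\enspace.
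\]
\end{enumerate}
We call such a map $\pi$ a \emph{witness} for $Z$.
\end{definition}

A witness has to serve all colors simultaneously.
It need not be injective, and it is never computed.

\begin{lemma}\label{lem:main}
For any $\gamma$ colors, a $(4(2^\gamma-1),r)$-relocation can be computed in polynomial time.
\end{lemma}

We prove the lemma in Section~\ref{sec:construction}, after seeing how it gives the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $r$, compute an $(L,r)$-relocation with $L=4(2^\gamma-1)$.
Define an \FCP{} instance with the original requirements $m_\ell$ and
\[
\mathcal{U}\coloneqq F\enspace,\qquad
\mu_\ell(u)\coloneqq w_\ell\big(\varphi_\ell^{-1}(u)\big)\quad\forall\,u\in F\enspace,\qquad
H_f\coloneqq B_F(f,Lr)\quad\forall\,f\in F\enspace.
\]
Let $\mathcal{H}\coloneqq\{H_f\colon f\in F\}$, and transfer $\mathcal{F}$ to $\mathcal{H}$ by identifying $f$ with $H_f$.
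(To keep the sets $H_f$ distinct, add to each of them a private new element of weight zero.)
The total weight of each color is unchanged, so the unary encoding has polynomial size.

If the supplier instance has a solution $Z$ of radius $r$, then the promise holds.
Indeed, take a witness $\pi$ for $Z$, and represent $H_f$ by $\pi(f)\in H_f$ for $f\in Z$.
Then $\mu_\ell(\pi(Z))\geq w_\ell(B_C(Z,r))\geq m_\ell$ for all $\ell\in[\gamma]$.

Conversely, let $\{H_f\colon f\in S\}$ be a solution to the \FCP{} instance, so that $S\in\mathcal{F}$.
By property~\ref{item:clients}, every client that $\varphi_\ell$ maps into $B_F(S,Lr)$ lies within distance $2Lr$ of $S$.
Hence $w_\ell(B_C(S,2Lr))\geq\mu_\ell(B_F(S,Lr))\geq m_\ell$ for all $\ell\in[\gamma]$, and $S$ is a solution of radius $2Lr$.

The optimal radius is zero or a client-facility distance.
We run the \FCP{} algorithm for each of these values of $r$, and discard any run that does not return a solution within the algorithm's time bound.
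The run for the optimal radius succeeds, so the smallest successful $r$ gives a $2L$-approximation.
\end{proof}

\section{Existence and construction of \texorpdfstring{$(L,r)$}{(L,r)}-relocations}\label{sec:construction}

We begin with a single color, for which the greedy algorithm of~\cite{CKMN01} suffices.

\begin{lemma}\label{lem:one}
For a single color $w$, a $(4,r)$-relocation $\varphi$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
We use induction on $|C|$.
If $C=\emptyset$, the identity is a witness for every $Z$.
Otherwise, write $B(\cdot)$ for $B_C(\cdot,r)$, and let $g$ maximize $w(B(g))$ among the facilities with $B(g)\neq\emptyset$.
Let $K\coloneqq B_C(g,3r)$, and recursively compute a $(4,r)$-relocation $\varphi'$ for the client set $C\setminus K$.
Let $\varphi$ map $K$ to $g$ and agree with $\varphi'$ on $C\setminus K$.
This takes polynomial time, and property~\ref{item:clients} holds.

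Now fix $Z\subseteq F$.
If no facility of $Z$ is within distance $4r$ of $g$, then $B(Z)\cap K=\emptyset$, and a witness for $Z$ with respect to $\varphi'$ is also one with respect to $\varphi$.
Otherwise, let $z\in Z$ be closest to $g$.
We claim that
\begin{equation}\label{eq:greedy}
w\big(B(z)\setminus K\big)\leq w\big(K\setminus B(Z)\big)\enspace.
\end{equation}
If $d(z,g)\leq 2r$, then $B(z)\subseteq K$, and the left-hand side is zero.
If $d(z,g)>2r$, then all of $Z$ is farther than $2r$ from $g$.
Thus $B(g)\subseteq K\setminus B(Z)$, and~\eqref{eq:greedy} follows from $w(B(z))\leq w(B(g))$.

Take a witness $\pi$ for $Z'\coloneqq Z\setminus\{z\}$ with respect to $\varphi'$, and extend it by $\pi(z)\coloneqq g$, which is within distance $4r$ of $z$.
The set $\varphi^{-1}(\pi(Z))$ contains the disjoint sets $K$ and $(\varphi')^{-1}(\pi(Z'))$.
By induction and~\eqref{eq:greedy}, its weight is at least
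\[
w(K)+w\big(B(Z')\setminus K\big)
\geq w\big(K\cap B(Z)\big)+w\big(B(z)\setminus K\big)+w\big(B(Z')\setminus K\big)
\geq w\big(B(Z)\big)\enspace.\qedhere
\]
\end{proof}

Suppose next that the earlier colors and a new color have been relocated independently.
A facility of $Z$ then has two destinations, one for the earlier colors and one for the new color.
We reconcile them by moving the weight at the first destination to a place that is, in the new color, at least as heavy as the second.

\begin{lemma}\label{lem:merge}
From an $(L,r)$-relocation $\varphi_1,\dots,\varphi_{\gamma-1}$ for $w_1,\dots,w_{\gamma-1}$ and a $(4,r)$-relocation $\varphi_\gamma$ for $w_\gamma$, one can compute in polynomial time a $(2L+4,r)$-relocation for $w_1,\dots,w_\gamma$.
\end{lemma}

\begin{proof}
For $u\in F$, let $\mu(u)\coloneqq w_\gamma(\varphi_\gamma^{-1}(u))$, and let $t(u)$ be a facility of maximum $\mu$-weight in $B_F(u,(L+4)r)$.
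We show that
\[
t\circ\varphi_1,\ \dots,\ t\circ\varphi_{\gamma-1},\ \varphi_\gamma
\]
is a $(2L+4,r)$-relocation.
Property~\ref{item:clients} follows from the triangle inequality.

Fix $Z\subseteq F$.
Let $\alpha$ and $\beta$ be witnesses for $Z$ with respect to the first and the second relocation, respectively, and let $\tau\coloneqq t\circ\alpha$.
For $f\in Z$, both $\beta(f)$ and $\tau(f)$ lie within distance $(2L+4)r$ of $f$.
Moreover, $d(\alpha(f),\beta(f))\leq(L+4)r$, so the choice of $t$ gives
\begin{equation}\label{eq:heavier}
\mu(\tau(f))\geq\mu(\beta(f))\enspace.
\end{equation}
Start with $\pi\coloneqq\beta$ and apply the following exchange as long as possible:
\begin{center}
if some $f\in Z$ has $\tau(f)\notin\pi(Z)$, change $\pi(f)$ from $\beta(f)$ to $\tau(f)$.
\end{center}
Once $\pi(f)=\tau(f)$, the facility $f$ never qualifies again, so the process stops.
Each exchange adds the new element $\tau(f)$ to the set $\pi(Z)$ and removes at most $\beta(f)$.
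By~\eqref{eq:heavier}, it does not decrease $\mu(\pi(Z))$.
The final map $\pi$ therefore satisfies
\[
\mu(\pi(Z))\geq\mu(\beta(Z))\geq w_\gamma\big(B_C(Z,r)\big)
\qquad\text{and}\qquad
\pi(Z)\supseteq\tau(Z)=t(\alpha(Z))\enspace.
\]
The first relation is the required inequality for color $\gamma$.
For $\ell<\gamma$, the second one shows that $(t\circ\varphi_\ell)^{-1}(\pi(Z))$ contains $\varphi_\ell^{-1}(\alpha(Z))$, whose $w_\ell$-weight is at least $w_\ell(B_C(Z,r))$.
Hence $\pi$ is a witness for $Z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Apply Lemma~\ref{lem:one} to each color, and add the colors $2,\dots,\gamma$ to the first one in turn by Lemma~\ref{lem:merge}.
After $\ell$ colors we have an $(L_\ell,r)$-relocation, where $L_1=4$ and $L_\ell=2L_{\ell-1}+4$.
Thus $L_\gamma=4(2^\gamma-1)$.%
\footnote{Lemma~\ref{lem:one} moves clients by at most $3r$, so the same induction shows that they move by at most $(L_\gamma-1)r$ in total. The factor in Theorem~\ref{thm:main} is thus even $2L_\gamma-1=8\cdot 2^\gamma-9$. This matches the refinement indicated in the footnotes of~\cite{AVZ22}.}
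There are $2\gamma-1$ steps, each of which takes polynomial time.
\end{proof}

Algorithm~\ref{alg:relocate} displays the whole construction, using $L_{\ell-1}+4=2^{\ell+1}$.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\textsc{Relocate}$(C,F,d,w_1,\dots,w_\gamma,r)$}\label{alg:relocate}
\For{$\ell=1$ \KwTo $\gamma$}{
  $U\leftarrow C$\;
  \While{$U\neq\emptyset$}{
    choose $g\in F$ with $B_U(g,r)\neq\emptyset$ that maximizes $w_\ell(B_U(g,r))$\;
    $\varphi_\ell(c)\leftarrow g$ for all $c\in B_U(g,3r)$\;
    $U\leftarrow U\setminus B_U(g,3r)$\;
  }
  for each $u\in F$, choose $t(u)\in B_F(u,2^{\ell+1}r)$ that maximizes $w_\ell\big(\varphi_\ell^{-1}(t(u))\big)$\;
  $\varphi_j\leftarrow t\circ\varphi_j$ for all $j<\ell$\;
}
\Return $\varphi_1,\dots,\varphi_\gamma$\;
\end{algorithm}

\end{document}
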